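\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FX}[1]{\mathsf{F}^{#1}X}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{List Agreement Expansion Without the Differing Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list agreement testing every $k$-face of a simplicial complex carries an unordered list of $l$ local functions, and one tests whether the lists are the restrictions of $l$ global functions.
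Gotlib and Kaufman gave a three-face test on coboundary expanders.
It requires any two entries of every list to differ on two vertices, and its soundness bound decays exponentially with $k$.

We remove both the requirement and the dependence on $k$.
On spherical buildings and on bounded degree complexes, we show that \emph{any} assignment that fails a two-face test with probability $\eps$ is $O_l(\eps^{2/(l+1)})$-close to agreeing, up to an additive term that vanishes as the dimension and the expansion grow.
The exponent $2/(l+1)$ is optimal among constant-query tests with perfect completeness.
For lists with distinct entries the distance is $O_l(\eps)$, with no additive term.

The proof rests on a new fact about coboundary expansion: on a good spectral expander, a subexponential bound on swap coboundary expansion improves itself to an absolute constant.
The best previous bound for bounded degree complexes was inverse polynomial in the size of the faces.
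\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{List agreement testing} was introduced by Gotlib and Kaufman~\cite{GK23}.
An \emph{$l$-assignment} gives each $k$-dimensional face $\sigma$ of a complex $X$ a list $L_\sigma$ of $l$ functions on $\sigma$.
It is \emph{agreeing} if there are $l$ functions on the vertices of $X$ whose restrictions to each $\sigma$ form $L_\sigma$, in some order.
The order is what makes the problem harder than ordinary agreement testing.
Neighboring lists may match perfectly, and yet following the matchings around a cycle may permute the entries.

The main theorem of~\cite{GK23} gives a test that reads three lists, for $1$-up agreement expanders whose links are all $\gamma$-coboundary expanders over $S_l$.
It has two limitations.
First, the rejection probability that it guarantees is the distance multiplied by a factor of order $(\gamma/6)^k$ or less.
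Second, the input must be \emph{$2$-differing}: any two entries of any list must differ on at least two vertices.

\paragraph{The differing assumption} is more restrictive than it looks.
If $l\ge3$ and $\dim X\ge 3k$, then no agreeing Boolean assignment satisfies it (Lemma~\ref{lem:vacuous}).
Gotlib and Kaufman showed that it cannot simply be dropped, since without it a constant-query test on a spherical building misses some non-agreeing assignments.
Their examples, however, are supported around a single cycle and are very close to agreeing.
This leaves open whether every assignment that is \emph{far} from agreeing can be detected.
We show that it can, and we determine the best possible rate.

\begin{theorem}[Main Theorem, informal; see Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}]\label{thm:informal}
For every $k\ge l\ge2$ and $\zeta>0$ there are spherical buildings, and there is an infinite family of bounded degree complexes, with the following property.
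A test that reads two lists accepts every agreeing $l$-assignment, and if it rejects an $l$-assignment $L$ with probability $\eps$, then:
\begin{enumerate}
\item The distance of $L$ from agreeing is at most $C_l\,(\eps^{2/(l+1)}+\zeta)$.
\item If only a fraction $\nu\le 1/2$ of the lists have a repeated entry, the distance is at most $C_l\,(\eps+\zeta\nu)$. In particular it is at most $C_l\,\eps$ for $2$-differing assignments.
\end{enumerate}
The constant $C_l$ depends on $l$ alone, and not on $k$, $\zeta$ or the alphabet.
\end{theorem}

\paragraph{Testing coboundaries on large faces} is where~\cite{GK23} loses its exponential factor.
The relevant quantity has since been studied under the name \emph{swap coboundary expansion}.
For faces of size $r$ it was shown to be at least $\exp(-O(\sqrt r))$ on spherical buildings~\cite{DD24b}, and recently at least $\Omega(r^{-34})$ on certain bounded degree complexes~\cite{DOV26}.
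We need a constant, and we show that one follows from either bound.

\begin{theorem}[Constant swap expansion, informal; see Theorem~\ref{thm:boost}]\label{thm:boost-informal}
Suppose that a sufficiently good spectral expander has swap coboundary expansion $\beta$ for faces of size $r$.
Then for faces of any size up to $r/O(\log(2/\beta))$ its swap coboundary expansion is at least an absolute constant.
\end{theorem}

\paragraph{The conditions of the main theorem} ask less of the assignment than~\cite{GK23} does, and more of the complex.
We need $k\ge l$, a dimension that is a multiple of $k$, strong spectral expansion and swap coboundary expansion.
Our constants also depend on $l$.
Section~\ref{sec:optimal} shows that the exponent $2/(l+1)$ cannot be improved on any complexes of large dimension, and that no two-face test works when $k<l$.
It also shows that both parts of Theorem~\ref{thm:informal} fail if one assumes only spectral expansion and coboundary expansion of all links.

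\subsection{High Dimensional Expansion Toolset}

\paragraph{The faces complex} $\FX{K}$ has the $K$-element faces of $X$ as its vertices.
Two or three of them form an edge or a triangle if they are disjoint and their union is a face.
It takes the place of the representation complex of~\cite{GK23}.

\paragraph{Coboundary expansion} concerns labelings of edges by permutations.
Such a labeling describes a near cover, with $l$ points above each vertex and a matching above each edge.
In a coboundary expander, a near cover that closes up around most triangles is close to $l$ disjoint copies of the complex.
Swap coboundary expansion is the coboundary expansion of the faces complex.

\paragraph{Spectral expansion} is used in one way only: disjoint parts of a random face are nearly independent.

\subsection{Proof Strategy}

Cut a large random face into $M$ blocks, each of about $k/(l+1)$ vertices.
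Any $l+1$ blocks fit inside a $k$-face, so the given lists are consistent on them except with probability $O_l(\eps)$.
We prove a Helly-type lemma: if every $l+1$ blocks are consistent, then there is a single list on all $M$ blocks.
Thus we can take $M$ of order $\eps^{-1/(l+1)}$ and still have a list on most large faces.

A list of length $l$ can be refined at most $l-1$ times.
Hence, if two entries coincide on the large face, a further block separates them with probability only $O(l/M)$.
This replaces the differing assumption.
It would give distance $O_l(1/M)$, but a $k$-face with just \emph{one} separating vertex does no harm, because all ways of distributing the values at that vertex give the same unordered list.
Only faces with two exceptional vertices are lost, and the distance is $O_l(1/M^2)=O_l(\eps^{2/(l+1)})$.

\subsection{Proof Layout}

The lists on large faces define a near cover of the faces complex that fails on a small constant fraction of the triangles.
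Theorem~\ref{thm:boost-informal} lets us correct it, which orders the lists consistently.
Each large face then predicts an ordered tuple of $l$ values for every vertex of its link.
The global functions are the plurality of these predictions.

To prove Theorem~\ref{thm:boost-informal}, take a cochain that violates a small constant fraction of the triangles.
Inside a much larger face it still does so, except with exponentially small probability, and there it can be corrected because the complex is complete.
The discrepancies between these local corrections form a cochain on the larger faces with exponentially few violations, so weak expansion is enough to correct it.
The original cochain is therefore within a small constant of a coboundary, and in that range spectral expansion gives a linear bound.

\subsection{Related Work}

Agreement testing with one function per face is well understood when the test accepts with high probability~\cite{DS14,DK17,DD19,KP26}.
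For lists, the closest work is~\cite{GK23}, from which we take the idea of reading the matchings as a near cover in the sense of Dinur and Meshulam~\cite{DM22}.
Bafna and Minzer~\cite{BM24} and Dikstein and Dinur~\cite{DD24a} analyze list agreement on the way to low acceptance direct product tests.
Their lists have entries that are far apart in relative Hamming distance, and the global functions they obtain match the entries approximately.
We assume no distance and obtain exact equality.

Those two papers also introduced swap coboundary expansion.
Subexponential bounds were proved in~\cite{DD24b,DDL24,BLM24,OS25}, and the polynomial bound is due to Dikstein, Oppenheim and Valentiner-Branth~\cite{DOV26}.
We use~\cite{DD24b,DOV26} as black boxes.
Passing to large faces so that errors become exponentially small is an idea of~\cite{BM24,DD24a}, who apply it to local functions.
We apply it to cochains and combine it with the expansion of small cochains, which goes back to Kaufman, Kazhdan and Lubotzky~\cite{KKL16}.
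Lemmas~\ref{lem:vertex} and~\ref{lem:patch} adapt to lists the conditioning and gluing arguments of~\cite{DS14,DD19}.

\subsection{Paper Organisation}

Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:faces} proves constant swap expansion.
Section~\ref{sec:glue} builds lists on large faces, and Section~\ref{sec:cover} orders them.
Section~\ref{sec:test} presents the test and proves the main theorem.
Section~\ref{sec:optimal} contains the lower bounds.
Two self-contained lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial Complexes}

Throughout, $X$ is a finite pure $d$-dimensional simplicial complex with a probability distribution of full support on its top faces.
We write $X[s]$ for the set of faces with $s$ vertices, so the $k$-dimensional faces are $X[k+1]$.

\begin{definition}[Random faces and links]
A random ordered face of size $s$ consists of the first $s$ vertices in a uniformly random ordering of a random top face.
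Random disjoint faces of given sizes are consecutive segments of a random ordered face.
The link $X_\tau$ consists of the faces $\rho$ disjoint from $\tau$ with $\rho\cup\tau\in X$, with the conditional distribution.
\end{definition}

When several faces or vertices appear in one probability they are random disjoint faces, unless we say otherwise.
In $\Pr_{\tau\subseteq\sigma}$, the face $\tau$ is a uniform subset of the random face $\sigma$.
The notation $O_l(\cdot)$ hides factors that depend only on $l$.

\subsection{On Lists and $l$-Assignments}

Let $\Sigma$ be a finite alphabet.
A \emph{list} on a set $\rho$ is a multiset of $l$ functions $\rho\to\Sigma$.
Lists are restricted entry by entry, and $N(L)$ is the number of distinct entries of $L$.
For a map $G=(G^1,\dots,G^l)$ from vertices to $\Sigma^l$, let $G[\rho]$ be the list $\{G^1|_\rho,\dots,G^l|_\rho\}$.

\begin{definition}[$l$-assignment]
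Let $n=k+1$.
An $l$-assignment $L$ consists of a list $L_\sigma$ on each $\sigma\in X[n]$.
Its distance from agreeing is
\[
\dist(L)=\min_{G:X[1]\to\Sigma^l}\ \Pr_\sigma\bigl[L_\sigma\ne G[\sigma]\bigr].
\]
We write $\nu=\Pr_\sigma[N(L_\sigma)<l]$ for the measure of the lists with a repeated entry.
\end{definition}

The distance used in~\cite{GK23} counts the fraction of entries to be changed, so it lies between $\dist(L)/l$ and $\dist(L)$.
For $k\ge l\ge2$ we set
\[
b=\lfloor n/(l+1)\rfloor,\qquad t=lb,\qquad m=\lceil n/b\rceil .
\]
Then $b\ge1$, $t+b\le n\le mb\le 2n$ and $l+1\le m\le 2l+2$.

\begin{definition}[Inconsistency]\label{def:eps}
The inconsistency of $L$ is $\eps=\Pr[L_\sigma|_\tau\ne L_{\sigma'}|_\tau]$, where $\tau\in X[t]$ is random and $\sigma,\sigma'\in X[n]$ are independent random faces containing $\tau$.
\end{definition}

The next lemma is proved in Appendix~\ref{app:comb}.
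We will apply it both with vertices and with whole blocks of vertices as the coordinates.

\begin{lemma}[Lists and their restrictions]\label{lem:helly}
Consider lists of $l$ strings indexed by a finite set $I$ of coordinates.
\begin{enumerate}
\item[(a)] For every list $L$ there is $J\subseteq I$ with $|J|\le l-1$ and $N(L|_J)=N(L)$.
\item[(b)] Two different lists have different restrictions to some $J$ with $|J|\le l$.
\item[(c)] Let a list $L_J$ on $J$ be given for every $|J|\le l$. Suppose that every set of at most $l+1$ coordinates carries a list that restricts to $L_J$ on each of its subsets $J$ of size at most $l$. Then so does $I$.
\end{enumerate}
\end{lemma}

\subsection{Spectral Expansion}

\begin{definition}[Mixing]
Let $s\le d+1$.
The complex $X$ is $(\lambda,s)$-mixing if in every link $X_\tau$, including $X_\emptyset=X$, random disjoint faces $A,A'$ with $|\tau|+|A|+|A'|\le s$ satisfy
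\[
|\Cov(\phi(A),\psi(A'))|\le\lambda\sqrt{\Var\phi(A)\,\Var\psi(A')}
\qquad\text{for all real functions }\phi,\psi .
\]
\end{definition}

Recall that $X$ is a (one-sided) \emph{$\lambda_0$-local spectral expander} if the graph of every link has second eigenvalue at most $\lambda_0$.

\begin{fact}[\cite{DD19,AJT19}]\label{fact:mix}
For $s<d$, a $\lambda_0$-local spectral expander is $(\lambda,s)$-mixing with $\lambda=s^2\max\{\lambda_0,1/(d-s)\}$.
\end{fact}

Indeed, the least eigenvalue of $X_\tau$ is at least $-1/(d-|\tau|)$, which gives the case $|A|=|A'|=1$.
By the law of total covariance, the best constant is subadditive in $|A|$ and in $|A'|$.

\begin{lemma}\label{lem:mix}
Let $X$ be $(\lambda,s)$-mixing with $\lambda\le1/2$.
The following hold in every link $X_\tau$, for random disjoint faces of total size at most $s-|\tau|$.
\begin{enumerate}
\item[(a)] If $|A|=|A'|$ and $x$ is a most likely value of $\phi(A)$, then $\Pr[\phi(A)\ne x]\le2\Pr[\phi(A)\ne\phi(A')]$.
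\item[(b)] For an event $S$ determined by $A'$, we have $\E\,(\Pr[S\mid A]-\Pr[S])^2\le\lambda^2\Pr[S]$.
\item[(c)] If $\phi$ takes values in $[0,1]$ and has mean $\mu$, then $\E\,\phi(A)\phi(A')\le\mu^2+\lambda\mu$ and $\E\prod_{i=1}^j\phi(A_i)\le\mu^j+j\lambda$.
\item[(d)] Let $T$ be a set of vertices of measure $\mu$, let $|A|=a\le1/\lambda$, and let $Z=|A\cap T|$. Then $\E Z^2\le a\mu(2+a\mu)$. If $\Pr[Z>0]\le1/2$, then $a\mu\le4\Pr[Z>0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $p_y=\Pr[\phi(A)=y]$.
Mixing for the indicator of each value gives
\[
\Pr[\phi(A)\ne\phi(A')]\ge(1-\lambda)\Bigl(1-\sum_y p_y^2\Bigr)\ge(1-\lambda)(1-p_x).
\]
For (b), apply mixing to $\Pr[S\mid A]$ and the indicator of $S$.
Part (c) is immediate, with an induction on $j$.
The first claim of (d) follows from (c) by summing over pairs of vertices.
The second follows from $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\ge a\mu/(2+a\mu)$.
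\end{proof}

\subsection{Coboundary Expansion}

Let $\Gamma$ be a group.
A \emph{cochain} on a complex $Y$ is a map $f$ from ordered edges to $\Gamma$ with $f(v,u)=f(u,v)^{-1}$.
It \emph{violates} the triangle $\{u,v,w\}$ if $f(u,v)f(v,w)\ne f(u,w)$.
Let $\eps(f)$ be the measure of the violated triangles, and let
\[
\dist(f,B^1)=\min_{g:Y[1]\to\Gamma}\ \Pr_{u,v}\bigl[f(u,v)\ne g(u)g(v)^{-1}\bigr]
\]
be the distance of $f$ from the coboundaries.

\begin{definition}[Coboundary expansion]
We write $h^1(Y;\Gamma)\ge\beta$ if $\eps(f)\ge\beta\dist(f,B^1)$ for every cochain $f$.
\end{definition}

\section{The Faces Complex}\label{sec:faces}

\begin{definition}[Faces complex~\cite{DD24a,BM24}]
For $3K\le d+1$, the complex $\FX K$ has vertex set $X[K]$.
A random triangle of $\FX K$ consists of three random disjoint faces of size $K$.\footnote{We index by the size of the faces, whereas~\cite{DD24b,DOV26} index by their dimension.}
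\end{definition}

\begin{definition}[Swap expander]
For $\beta\in(0,1]$, the complex $X$ is an $(R,\beta)$-swap expander over $\Gamma$ if it is $(1/R,3R)$-mixing and $h^1(\FX K;\Gamma)\ge\beta$ for all $1\le K\le R$.
\end{definition}

Our goal in this section is to obtain swap expanders with $R$ arbitrarily large and $\beta$ an absolute constant.

\subsection{On the Expansion Properties of the Faces Complex}

Cochains that are already close to a coboundary are handled by spectral expansion alone.
We prove the following form of this known principle in Appendix~\ref{app:small}.

\begin{lemma}[Small cochains expand]\label{lem:small}
Let $X$ be $(80^{-2},3K)$-mixing, and let $f$ be a cochain on $\FX K$ with $\dist(f,B^1)\le80^{-3}$.
Then $\dist(f,B^1)\le10\,\eps(f)$.
\end{lemma}

\begin{theorem}[Swap expansion improves itself]\label{thm:boost}
There are absolute constants $C,\beta_0>0$ such that the following holds for every group $\Gamma$ and every $\beta\in(0,1]$.
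Suppose that $h^1(\FX r;\Gamma)\ge\beta$ and that $X$ is $(\lambda,3r)$-mixing with $\lambda\le(\beta/2)^C$.
Then
\[
h^1(\FX K;\Gamma)\ge\beta_0\qquad\text{for all}\quad 1\le K\le\frac{r}{C\log_2(2/\beta)}.
\]
\end{theorem}

\begin{proof}
Let $\delta=80^{-3}/200$ and $\beta_0=\delta/4$.
Let $f$ be a cochain on $\FX K$.
If $\eps(f)>\beta_0$ there is nothing to prove, so assume $\eps(f)\le\delta/4$.
By Lemma~\ref{lem:small} it suffices to show that $\dist(f,B^1)\le200\delta$.

Put $j=\lceil\log_2(4/(\beta\delta))\rceil$ and $s=\lceil6j/\delta\rceil$.
For $C$ large enough, $sK\le r$ and $j\lambda\le(\delta/4)^j$.
Independently for each $P\in X[r]$, choose a uniformly random family $S_P$ of $s$ disjoint $K$-subsets of $P$.
All probabilities below include these choices.
We set $f(A,A)=1$.

\emph{Step 1: almost every large triangle has few violations.}
For a triangle $(P,P',P'')$ of $\FX r$ let $S=S_P\cup S_{P'}\cup S_{P''}$.
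Call the triangle \emph{bad} if $f$ violates more than a $\delta$ fraction of the triples in $S^3$, and let $p$ be the probability of this event.
Triples with a repetition are never violated.

Draw $j$ triples from $S$, sampling all $3j$ members without replacement.
These members are random disjoint faces.
By Lemma~\ref{lem:mix}(c), applied to the conditional probability of a violation given the union of a triple, all $j$ triples are violated with probability at most $\eps(f)^j+j\lambda\le2(\delta/4)^j$.
On a bad triangle, each triple is violated with conditional probability at least $\delta-3j/s\ge\delta/2$.
Hence $p\,(\delta/2)^j\le2(\delta/4)^j$, and so
\begin{equation}\label{eq:p}
p\le2^{1-j}\le\beta\delta/2.
\end{equation}

\emph{Step 2: a cochain on the large faces.}
Choose $g_P:S_P\to\Gamma$ to minimize the fraction of pairs $(B,B')\in S_P^2$ with $f(B,B')\ne g_P(B)g_P(B')^{-1}$.
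For an edge $(P,P')$, let $\phi(P,P')$ be the value taken by
\begin{equation}\label{eq:vote}
g_P(B)^{-1}f(B,B')\,g_{P'}(B')
\end{equation}
on more than half of the pairs $(B,B')\in S_P\times S_{P'}$, and let it be $1$ if there is no such value.
This is a cochain on $\FX r$.

Consider a triangle that is not bad.
By averaging, there is $B_0\in S$ such that $g_S(B)=f(B,B_0)$ satisfies $f(B,B')=g_S(B)g_S(B')^{-1}$ on all but a $\delta$ fraction of $S^2$.
Thus $g_S$ fails on at most a $9\delta$ fraction of $S_P^2$, and likewise of $S_P\times S_{P'}$.
By minimality, $g_P$ fails on at most a $9\delta$ fraction of $S_P^2$.
On a pair where neither fails, $g_S(B)^{-1}g_P(B)=g_S(B')^{-1}g_P(B')$.
So there is $c_P\in\Gamma$ with $g_P(B)=g_S(B)c_P$ for all but an $18\delta$ fraction of $B\in S_P$, and the same holds for $P'$ and $P''$.

It follows that \eqref{eq:vote} equals $c_P^{-1}c_{P'}$ on all but a $45\delta$ fraction of the pairs.
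Therefore $\phi(P,P')=c_P^{-1}c_{P'}$, and similarly on the other two edges.
In particular $\phi$ violates only bad triangles.

\emph{Step 3: using the weak expansion.}
For each outcome of the families $S_P$, take a coboundary $c(P)c(P')^{-1}$ closest to $\phi$.
On average it differs from $\phi$ on at most a $p/\beta$ measure of the edges.
Independently for each $P$, choose a uniform $B_P\in S_P$ and put $\gamma_P=g_P(B_P)c(P)$.
By Step 2 and \eqref{eq:p},
\[
\Pr\bigl[f(B_P,B_{P'})\ne\gamma_P\gamma_{P'}^{-1}\bigr]\le45\delta+p+p/\beta\le46\delta.
\]

\emph{Step 4: returning to the small faces.}
For $A\in X[K]$ and $P\in X_A[r]$ let $V(A,P)=f(A,B_P)\gamma_P$.
Let $g(A)$ be a most likely value of $V(A,P)$ over $P$.
We have $V(A,P)=V(A,P')$ whenever $f(B_P,B_{P'})=\gamma_P\gamma_{P'}^{-1}$ and the triangle $(A,B_P,B_{P'})$ is not violated.
This triangle is a random triangle of $\FX K$, so $\Pr[V(A,P)\ne V(A,P')]\le47\delta$.
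Lemma~\ref{lem:mix}(a) in the link of $A$ gives $\Pr[V(A,P)\ne g(A)]\le94\delta$.

Finally, $f(A,A')=V(A,P)V(A',P)^{-1}$ unless $(A,A',B_P)$ is violated.
Hence $\Pr[f(A,A')\ne g(A)g(A')^{-1}]\le189\delta$, and some outcome of the random choices attains this bound.
\end{proof}

\subsection{On the Existence of Swap Expanders}

We use two known results.

\begin{fact}[\cite{DD24b}; see~\cite{EK16,DD19} for the spectral bound]\label{fact:building}
For every $r$, if $d>r^5$ and $q$ is a sufficiently large prime power, then the spherical building $X$ of $SL_{d+2}(\mathbb F_q)$ has $h^1(\FX r;S_l)\ge\exp(-O(\sqrt r))$ for all $l$.
For fixed $d$ it is a $\lambda_0$-local spectral expander with $\lambda_0\to0$ as $q\to\infty$.
\end{fact}

\begin{fact}[\cite{DOV26}]\label{fact:kms}
For every $r$ there are $d_0,q_0=\poly(r)$ such that the following holds for $d\ge d_0$ and every prime $q>\max\{q_0,d^2\}$.
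There are arbitrarily large $d$-dimensional complexes $X$, the KMS complexes, of degree at most $\exp(O(d^2\log q))$, that are $1/(\sqrt q-d+1)$-local spectral expanders and have $h^1(\FX r;S_l)=\Omega(r^{-34})$ for all $l<q$.
\end{fact}

\begin{corollary}\label{cor:examples}
For all $R$ and $l$, the following are $(R,\beta_0)$-swap expanders over $S_l$.
\begin{enumerate}
\item The spherical buildings of Fact~\ref{fact:building}, for $d$ large in terms of $R$ and $q$ large in terms of $d$.
\item The bounded degree complexes of Fact~\ref{fact:kms}, for $d\ge\poly(R)$ and primes $q>\max\{l,\poly(d)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $r=C'R^2$.
In both cases $h^1(\FX r;S_l)\ge\beta$ with $\log_2(2/\beta)=O(\sqrt r)$.
So $R\le r/(C\log_2(2/\beta))$ if $C'$ is a large enough constant.
By Fact~\ref{fact:mix}, taking $d$ and then $q$ large makes $X$ $(\lambda,3r)$-mixing with $\lambda\le\min\{1/R,(\beta/2)^C\}$.
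In the second case this bound is $1/\poly(R)$, so polynomial $d$ and $q$ suffice.
Now apply Theorem~\ref{thm:boost}.
\end{proof}

\section{On Gluing Lists Into Lists on Large Faces}\label{sec:glue}

In Sections~\ref{sec:glue}--\ref{sec:test} we fix $k\ge l\ge2$, an $(R,\beta)$-swap expander $X$ over $S_l$ with $R\ge2n$, and an $l$-assignment $L$ with inconsistency $\eps$.
We write $\lambda=1/R$.
Before moving up to large faces we define lists on small ones: for $|\tau|\le t$, let $L_\tau$ be a most likely value of $L_\sigma|_\tau$ over the random faces $\sigma\in X[n]$ containing $\tau$.

\begin{lemma}\label{lem:down}
For each size $|\tau|\le t$ we have $\Pr_{\tau\subseteq\sigma}[L_\sigma|_\tau\ne L_\tau]\le4(l+1)\eps$.
\end{lemma}

\begin{proof}
For $|\tau|=t$ the probability is at most $\eps$, since the collision probability of a distribution is at most its largest atom.
In general, take random disjoint faces $\tau,A,A'$ with $|A|=|A'|=n-|\tau|$.
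As $n-t\ge n/(l+1)$, we can turn $\tau\cup A$ into $\tau\cup A'$ in at most $l+1$ steps, each of which replaces at most $n-t$ vertices of $A$ by vertices of $A'$.
Two consecutive faces share a fixed set of $t$ positions that includes $\tau$.
Their lists agree on these positions except with probability $2\eps$.
Hence $\Pr[L_{\tau\cup A}|_\tau\ne L_{\tau\cup A'}|_\tau]\le2(l+1)\eps$, and Lemma~\ref{lem:mix}(a) in $X_\tau$ finishes the proof.
\end{proof}

A \emph{block} is an ordered face of size $b$.
An \emph{$s$-tuple} is a sequence of $s$ disjoint blocks whose union is a face.
We use the same letter for a tuple and for its set of vertices.

\begin{definition}[Coherent tuple]
A tuple $D$ is coherent if there is a list $L_D$ on $D$ that restricts to $L_\tau$ on every union $\tau$ of at most $l$ of its blocks.
In that case we write $N(D)=N(L_D)$.
\end{definition}

By Lemma~\ref{lem:helly}(b) the list $L_D$ is unique.
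A subtuple of a coherent tuple is coherent, and its list is the restriction of $L_D$.

\begin{lemma}\label{lem:glue}
Let $D$ be a random $s$-tuple and $B$ a further random block.
\begin{enumerate}
\item[(a)] $D$ is incoherent with probability $O_l(s^{l+1}\eps)$.
\item[(b)] $\Pr[D\text{ is coherent and }(D,B)\text{ is not}]=O_l(s^l\eps)$.
\item[(c)] $\Pr[(D,B)\text{ is coherent and }N(D,B)>N(D)]\le l/s$.
\item[(d)] Let $E$ be a random $m$-tuple and $\sigma$ its first $n$ vertices. With probability $1-O_l(\eps)$, the tuple $E$ is coherent and $L_E|_\sigma=L_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A random tuple of at most $l+1$ blocks extends to a random $\sigma\in X[n]$.
By Lemma~\ref{lem:down}, $L_\sigma$ shows that it is coherent except with probability $O_l(\eps)$.
By Lemma~\ref{lem:helly}(c), every incoherent tuple has an incoherent subtuple of at most $l+1$ blocks.
In (b) this subtuple must contain $B$.
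Union bounds give (a) and (b).

By Lemma~\ref{lem:helly}(a), a coherent tuple has at most $l-1$ blocks whose removal lowers $N$.
Symmetry between the blocks gives (c).

For (d), let $\tau$ be the union of $l$ blocks of $E$ in fixed positions.
Lemma~\ref{lem:down} gives $L_\sigma|_{\tau\cap\sigma}=L_{\tau\cap\sigma}$ except with probability $O_l(\eps)$.
Applied to a random $n$-face containing $\tau$, it gives the same for $L_\tau|_{\tau\cap\sigma}=L_{\tau\cap\sigma}$.
If $E$ is coherent and these equalities hold for all $\binom ml$ choices of $\tau$, then $L_E|_\sigma=L_\sigma$ by Lemma~\ref{lem:helly}(b).
\end{proof}

The global functions must be defined on vertices rather than on blocks.
The next lemma passes to single vertices without losing a factor of $b$.

\begin{lemma}\label{lem:vertex}
For disjoint $W,\kappa,\{v\}$ with $|W|=(l-1)b$ and $|\kappa|=b-1$ whose union is a face, one can choose a list $\Lambda(W,\kappa,v)$ on $W\cup\{v\}$ so that, for a random block $B$,
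\[
\Pr_{W,\kappa,B}\bigl[\exists v\in B:\ L_{W\cup B}|_{W\cup\{v\}}\ne\Lambda(W,\kappa,v)\bigr]=O_l(\eps).
\]
\end{lemma}

\begin{proof}
Let $U=W\cup\kappa$, so $|U|=t-1$.
Say that an $n$-face $\sigma\supseteq U$ \emph{confirms} $U$ if $L_\sigma|_U=L_U$.
Let $u(U)$ be the probability that a random $\sigma\supseteq U$ does not confirm $U$, and let $u(U,v)$ be the same probability for $\sigma\supseteq U\cup\{v\}$.
By Lemma~\ref{lem:down}, $\E\,u(U)=O_l(\eps)$.

Let $\Lambda_{U,v}$ be a most likely value of $L_\sigma|_{U\cup\{v\}}$ among the faces $\sigma\supseteq U\cup\{v\}$ that confirm $U$ (arbitrary if there are none).
Let $\Lambda(W,\kappa,v)$ be its restriction to $W\cup\{v\}$.
The face $U\cup B$ extends to a random $n$-face $\sigma$, and $L_\sigma|_{W\cup B}=L_{W\cup B}$ except with probability $O_l(\eps)$.
So it suffices to prove
\begin{equation}\label{eq:vertex}
\Pr_{U\subseteq\sigma}\bigl[\sigma\text{ confirms }U\text{ and }\exists v\in\sigma\setminus U:\ L_\sigma|_{U\cup\{v\}}\ne\Lambda_{U,v}\bigr]=O_l(\eps).
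\end{equation}

We first treat the vertices with $u(U,v)\le1/2$.
Sample $\tau,\sigma,\sigma'$ as in Definition~\ref{def:eps}, choose $v\in\tau$ uniformly, and put $U=\tau\setminus\{v\}$.
If the two lists differ on $\tau$, then by Lemma~\ref{lem:helly}(b) they agree on $U$ for at most $l$ choices of $v$.
Hence the probability that both faces confirm $U$ but differ on $U\cup\{v\}$ is at most $l\eps/t=\eps/b$.
For fixed $(U,v)$ this probability is at least
\[
(1-u(U,v))\cdot\Pr_\sigma\bigl[\sigma\text{ confirms }U\text{ and }L_\sigma|_{U\cup\{v\}}\ne\Lambda_{U,v}\bigr],
\]
by the choice of $\Lambda_{U,v}$.
A union bound over $v\in\sigma\setminus U$ shows that these vertices contribute at most $2n\eps/b=O_l(\eps)$ to \eqref{eq:vertex}.

For the other vertices, fix $U$ with $u(U)\le1/8$, which excludes measure $O_l(\eps)$.
Let $Z$ count the $v\in\sigma\setminus U$ with $u(U,v)>1/2$, and let $z=\E Z$.
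By Cauchy--Schwarz and Lemma~\ref{lem:mix}(d),
\[
(z/2)^2\le\bigl(\E[Z\cdot\mathbf 1_{\sigma\text{ does not confirm }U}]\bigr)^2\le u(U)\,z(2+z).
\]
Thus $\Pr[Z>0]\le z\le16u(U)$, and the average of this bound over $U$ is $O_l(\eps)$.
\end{proof}

\section{Lists on Large Faces Imply a Near Cover of the Faces Complex}\label{sec:cover}

Fix $M\ge l$ with $K=Mb\le R$.
Its value will be chosen in Section~\ref{sec:test}.

\begin{definition}[Stable tuples]
A pair or a triple of disjoint $M$-tuples is stable if its concatenation is coherent and has the same value of $N$ as each of the $M$-tuples.
Let $\xi$ be the probability that a random triple is not stable.
Let $\nu_M$ be the probability that a random $M$-tuple is incoherent or has $N<l$.
\end{definition}

For a set $W$ of $l-1$ blocks of an $M$-tuple $D$, let $\kappa_W$ consist of the first $b-1$ vertices of the first block of $D$ outside $W$.

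\begin{definition}[Faithful tuple]
A tuple $E$ in the link of $D$ is faithful to $D$ if, for every set $W$ of $l-1$ blocks of $D$, the tuple $(W,E)$ is coherent and $L_{(W,E)}|_{W\cup\{v\}}=\Lambda(W,\kappa_W,v)$ for all $v\in E$.
\end{definition}

We now fix an ordering of every $D\in X[K]$, which makes it an $M$-tuple.
Below, $(D,D',D'')$ is a random triangle of $\FX K$, $B$ is a random block, and $E$ is a random $m$-tuple.

\begin{lemma}\label{lem:order}
The orderings can be chosen so that:
\begin{enumerate}
\item[(a)] $\Pr[(D,D',D'')\text{ is not stable}]=O(\xi)$, and $\Pr[D\text{ is incoherent or }N(D)<l]=O(\nu_M)$.
\item[(b)] $\Pr[D\text{ is coherent and }(D,B)\text{ is not}]=O_l(M^l\eps)$, and the same holds with $(D,D')$ in place of $D$.
\item[(c)] $\Pr[(D,B)\text{ is coherent and }N(D,B)>N(D)]=O_l(1/M)$.
\item[(d)] Each of $E$ and $B$ fails to be faithful to $D$ with probability $O_l(M^{l-1}\eps)$.
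\end{enumerate}
\end{lemma}

\begin{proof}
Choose the orderings independently and uniformly.
Then the eight bounds hold in expectation.
This is the definition of $\xi$ and $\nu_M$ for (a), and Lemma~\ref{lem:glue} for (b) and (c).
For (d), use Lemmas~\ref{lem:glue}(a) and~\ref{lem:vertex} with a union bound over $W$.
By Markov's inequality, for some choice all eight probabilities are at most ten times their expectations.
\end{proof}

\subsection{Ordering the Lists}

\begin{lemma}\label{lem:align}
The lists of the coherent $D\in X[K]$ can be enumerated as $L_D=\{f_D^1,\dots,f_D^l\}$ so that all but an $O(\xi/\beta)$ measure of the edges $(D,D')$ are stable and satisfy
\[
L_{(D,D')}=\{f_D^i\cup f_{D'}^i: 1\le i\le l\}.
\]
We call such edges aligned.
\end{lemma}

\begin{proof}
Start from arbitrary enumerations.
On a stable edge, $L_{(D,D')}$ pairs the distinct entries of $L_D$ bijectively with those of $L_{D'}$, and paired entries have equal multiplicities.
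Let $\phi(D,D')\in S_l$ send the positions of each distinct entry of $L_{D'}$, in increasing order, to the positions of its partner in $L_D$.
On the other edges let $\phi=1$.

In a stable triangle all three edges are stable, and the three pairings come from the single list $L_{(D,D',D'')}$.
So $\phi$ violates no stable triangle, and $\eps(\phi)=O(\xi)$.
Hence there is $g$ with $\phi(D,D')=g(D)g(D')^{-1}$ on all but an $O(\xi/\beta)$ measure of the edges.
Let $f_D^i$ be the entry in position $g(D)(i)$.
Every stable edge on which the equality holds is aligned.
\end{proof}

\subsection{From Ordered Lists to Global Functions}

Each $D\in X[K]$ now defines a map $G_D:X_D[1]\to\Sigma^l$.
If $D$ is coherent, use Lemma~\ref{lem:helly}(a) to choose a set $W=W(D)$ of $l-1$ of its blocks with $N(W)=N(D)$.
For each $v$ such that $\Lambda(W,\kappa_W,v)$ restricts to $L_W$, choose any $G_D(v)\in\Sigma^l$ with
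\begin{equation}\label{eq:GD}
\Lambda(W,\kappa_W,v)=\bigl\{f_D^i|_W\cup(v\mapsto G_D^i(v)):1\le i\le l\bigr\}.
\end{equation}
In all other cases let $G_D(v)$ be a constant vector.

Let $T_D$ be the set of vertices $v$ such that $G_D^i(v)\ne G_D^j(v)$ for some $i,j$ with $f_D^i=f_D^j$.
For incoherent $D$ put $T_D=\emptyset$.
Note that $T_D=\emptyset$ whenever $N(D)=l$.
We say that a map $G$ \emph{explains} a tuple $E$ if $E$ is coherent and $L_E=G[E]$.

\begin{lemma}\label{lem:local}
Let $D$ be coherent.
\begin{enumerate}
\item[(a)] If $E$ is faithful to $D$ and $|E\cap T_D|\le1$, then $G_D$ explains $E$.
\item[(b)] Let $(D,D')$ be aligned and $(D,D',B)$ coherent. If $B$ is faithful to $D$ and to $D'$ and avoids $T_D\cup T_{D'}$, then $G_D|_B=G_{D'}|_B$.
\item[(c)] If $(D,B)$ is coherent, and $B$ is faithful to $D$ and meets $T_D$, then $N(D,B)>N(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
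Faithfulness ensures that \eqref{eq:GD} holds at every vertex in question.
Also, $f_D^i|_W=f_D^j|_W$ only if $f_D^i=f_D^j$.
So for $v\notin T_D$, every entry of \eqref{eq:GD} that equals $f_D^i$ on $W$ takes the value $G_D^i(v)$ at $v$.

For (a), enumerate $L_{(W,E)}$ so that its $i$-th entry equals $f_D^i$ on $W$ and equals $G_D^i$ at the vertex of $E\cap T_D$, if there is one.
This is possible by \eqref{eq:GD}.
At every other vertex of $E$ the $i$-th entry must then equal $G_D^i$.

For (b), enumerate $L_{(D,D',B)}$ so that its $i$-th entry extends $f_D^i\cup f_{D'}^i$.
Its value at $v\in B$ must equal both $G_D^i(v)$ and $G_{D'}^i(v)$.

For (c), if $v\in B\cap T_D$ then \eqref{eq:GD} is a restriction of $L_{(D,B)}$ with more than $N(D)$ distinct entries.
\end{proof}

Next we combine the maps $G_D$ into one.
It is important that the measure $c$ of the excluded edges enters the error at a vertex only with the factor $\lambda^2$.

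\begin{lemma}\label{lem:patch}
Let $\cE$ be a set of edges of $\FX K$ with
\[
\Pr[(D,D')\notin\cE]\le c,\qquad \Pr\bigl[(D,D')\in\cE\text{ and }G_D|_B\ne G_{D'}|_B\bigr]\le\theta .
\]
Then there are a set $\cD$ of endpoints of edges of $\cE$ and a map $G:X[1]\to\Sigma^l$ with
\[
\Pr[D\notin\cD]=O(c+\theta),\qquad \Pr\bigl[D\in\cD\text{ and }G_D(v)\ne G(v)\bigr]=O(\theta/b+\lambda^2c).
\]
\end{lemma}

\begin{proof}
Let $\cE'$ consist of the edges of $\cE$ with $\Pr_B[G_D|_B\ne G_{D'}|_B]\le1/2$.
Markov's inequality, and Lemma~\ref{lem:mix}(d) in the link of $D\cup D'$, give
\[
c':=\Pr[(D,D')\notin\cE']\le c+2\theta,\qquad
\theta':=\Pr[(D,D')\in\cE',\ G_D(v)\ne G_{D'}(v)]\le4\theta/b.
\]
Let $\cD$ consist of the $D$ with $\Pr_{D'}[(D,D')\notin\cE']\le1/10$, so $\Pr[D\notin\cD]\le10c'$.
Let $G(v)$ be a most likely value of $G_D(v)$ over $D\in X_v[K]$.
By Lemma~\ref{lem:mix}(a), $\Pr[G_D(v)\ne G(v)]\le2(c'+\theta')$.

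Consider a pair $(D,v)$ with $D\in\cD$ and $G_D(v)\ne G(v)$.
For a random $D'$ in the link of $D\cup\{v\}$, at least one of the following holds.
\begin{itemize}
\item $\Pr[(D,D')\notin\cE']>1/5$. By Lemma~\ref{lem:mix}(b) in $X_D$ and Chebyshev's inequality, such pairs have measure at most $100\lambda^2c'$.
\item $\Pr[G_{D'}(v)=G_D(v)]>3/5$. Each value $a\ne G(v)$ has probability at most $1/2$ in $X_v$. Applying Lemma~\ref{lem:mix}(b) in $X_v$ to each such $a$ and summing, such pairs have measure at most $100\lambda^2\cdot2(c'+\theta')$.
\item $\Pr[(D,D')\in\cE',\ G_{D'}(v)\ne G_D(v)]\ge1/5$. Such pairs have measure at most $5\theta'$.
\end{itemize}
Since $\lambda^2\le1/b$, the total is $O(\theta/b+\lambda^2c)$.
\end{proof}

\section{Presenting a Two-Face Test for List Agreement}\label{sec:test}

\begin{algorithm}[H]
\caption{two-face test for list agreement}\label{alg:test}
\DontPrintSemicolon
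Sample a face $\tau$ with $t=l\lfloor(k+1)/(l+1)\rfloor$ vertices.\;
Sample two independent $k$-dimensional faces $\sigma,\sigma'$ containing $\tau$, and query their lists.\;
Accept if and only if $L_\sigma|_\tau$ and $L_{\sigma'}|_\tau$ are equal as multisets.\;
\end{algorithm}

\medskip
The test queries $2l$ local functions and accepts every agreeing assignment.
Its rejection probability is the inconsistency $\eps$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $k\ge l\ge2$ and $R\ge2(k+1)$, and put $\zeta=((k+1)/R)^2$.
Let $X$ be an $(R,\beta)$-swap expander over $S_l$.
Let $L$ be an $l$-assignment to the $k$-dimensional faces of $X$, over any finite alphabet, that Algorithm~\ref{alg:test} rejects with probability $\eps$.
Then:
\begin{enumerate}
\item $\dist(L)\le C\,(\eps^{2/(l+1)}+\zeta)$.
\item If $\nu\le1/2$, then $\dist(L)\le C\,(\eps+\zeta\nu)$.
\item $\dist(L)=O_l((\eps+\nu)/\beta)$.
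\end{enumerate}
Here $C$ depends only on $l$ and $\beta$.
\end{theorem}

With Corollary~\ref{cor:examples}, where $\beta=\beta_0$ is absolute, this gives Theorem~\ref{thm:informal}.
By Lemma~\ref{lem:glue}(d), every $G:X[1]\to\Sigma^l$ satisfies
\begin{equation}\label{eq:reduce}
\dist(L)\le\Pr_E[G\text{ does not explain }E]+O_l(\eps),
\end{equation}
where $E$ is a random $m$-tuple.
We bound the right-hand side, starting with the two easier parts.

\begin{proof}[Proof of parts 2 and 3]
Let $M=Jm$ for an integer $J\ge1$ with $Mb\le R$.
Split a random $M$-tuple into $J$ consecutive $m$-tuples, and let $\sigma_1,\dots,\sigma_J$ be their initial $n$-faces.
By Lemma~\ref{lem:glue}(a,d), except with probability $O_l(M^{l+1}\eps)$ the tuple is coherent and its list restricts to every $L_{\sigma_j}$.
In that case it has a repeated entry only if every $L_{\sigma_j}$ does.
By Lemma~\ref{lem:mix}(c),
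\[
\nu_M\le O_l(M^{l+1}\eps)+\min\{\nu,\ \nu^J+J\lambda\}.
\]
A coherent triple whose members all have $N=l$ is stable, so $\xi\le O_l(M^{l+1}\eps)+3\nu_M$.

Let $\cE$ be the set of aligned edges whose endpoints have $N=l$.
For these endpoints $T_D=\emptyset$.
By Lemmas~\ref{lem:order}, \ref{lem:align} and~\ref{lem:local}(b), we may apply Lemma~\ref{lem:patch} with
\[
c=O_l\bigl(M^{l+1}\eps+\min\{\nu,\ \nu^J+J\lambda\}\bigr)/\beta,\qquad\theta=O_l(M^l\eps).
\]
Let $\cD$ and $G$ be the result.
If $D\in\cD$, $E$ is faithful to $D$, and $G_D=G$ at all $mb$ vertices of $E$, then $G$ explains $E$ by Lemma~\ref{lem:local}(a).
Therefore
\begin{equation}\label{eq:linear}
\Pr[D\in\cD\text{ and }G\text{ does not explain }E]=O_l(M^l\eps+b\lambda^2c).
\end{equation}

For part 3 take $J=1$, which is allowed since $mb\le2n\le R$.
Add $\Pr[D\notin\cD]=O(c+\theta)$ to \eqref{eq:linear} and use \eqref{eq:reduce}.

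For part 2 take $J$ to be a large constant depending on $l$ and $\beta$.
We may assume that $R/n$ is larger than any given constant depending on $l$ and $\beta$, since otherwise part 3 implies the claim.
We may likewise assume that $\eps$ is small, since $\dist(L)\le1$.
Then $Mb\le R$ and $\Pr[D\notin\cD]\le1/4$.
By Lemma~\ref{lem:mix}(b), the tuples $E$ with $\Pr[D\in\cD\mid E]<1/2$ have measure $O(\lambda^2(c+\theta))$.
Among the other tuples, those not explained by $G$ have measure at most twice \eqref{eq:linear}.
Since $c=O_{l,\beta}(\eps+\nu)$ and $b\lambda^2\le\zeta\le1$, the claim follows from \eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of part 1]
\emph{Step 1: choosing $M$.}
Let $J$ be a large constant depending on $l$ and $\beta$, and let $c_0\le3^{-J}$ be small in terms of $J$ and $l$.
Put
\[
M_0=\bigl\lfloor c_0\min\{\eps^{-1/(l+1)},\,R/n\}\bigr\rfloor,\qquad M_j=3^jM_0.
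\]
We may assume that $M_0$ is larger than any given constant depending on $l$ and $\beta$, since otherwise the bound is trivial.
It suffices to prove $\dist(L)=O_l(M^{-2})$ for some $M\ge M_0$.

By Lemma~\ref{lem:glue}(a) and the choice of $c_0$, a random $M_J$-tuple is incoherent with probability at most $1/J$.
Along the prefixes of a coherent tuple, $N$ increases at most $l-1$ times.
So for some $j<J$, with probability at least $1-l/J$ the prefixes of lengths $M_j$ and $3M_j$ are coherent and have the same $N$.
Take $M=M_j$.
By symmetry between the three thirds,
\[
\xi\le3l/J,\qquad M^{l+1}\eps\le1,\qquad\lambda\le1/K=1/(Mb).
\]

\emph{Step 2: the global functions.}
By Lemmas~\ref{lem:order} and~\ref{lem:local}(c),
\begin{equation}\label{eq:split}
\Pr[B\cap T_D\ne\emptyset]=O_l(1/M+M^l\eps)=O_l(1/M).
\end{equation}
Let $\cE$ be the set of all aligned edges.
By \eqref{eq:split} and Lemmas~\ref{lem:order}, \ref{lem:align} and~\ref{lem:local}(b), we may apply Lemma~\ref{lem:patch} with $c=O(\xi/\beta)$ and $\theta=O_l(1/M)$.
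For large $J$ and $M_0$ we have $c\le1$, and the resulting set $\cD$ has measure at least $7/8$.

Remove from $\cD$ every $D$ for which $\Pr_B[B\cap T_D\ne\emptyset]$ exceeds eight times its average.
Now $\Pr[D\in\cD]\ge3/4$.
By Lemma~\ref{lem:mix}(d), $T_D$ has measure $O_l(1/K)$ in $X_D$ for every $D\in\cD$.
By Lemma~\ref{lem:mix}(c), $E$ contains two vertices of $T_D$ with probability at most $(mb)^2\,O_l(K^{-2})=O_l(M^{-2})$.
Also $M^{l-1}\eps\le M^{-2}$.
So Lemmas~\ref{lem:order}(d) and~\ref{lem:local}(a) give
\begin{equation}\label{eq:GDgood}
\Pr[D\in\cD\text{ and }G_D\text{ does not explain }E]=O_l(M^{-2}).
\end{equation}

For a vertex $v$ and $a\in\Sigma^l$ let $p(v,a)=\Pr[D\in\cD,\ G_D(v)=a\mid v]$.
Redefine $G(v)$ to be a maximizer of $p(v,\cdot)$, and let $q(v)=\sum_{a\ne G(v)}p(v,a)$.
This can only decrease the error in Lemma~\ref{lem:patch}, so
\begin{equation}\label{eq:q}
\E\,q(v)=O(\theta/b+\lambda^2)=O_l(1/K).
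\end{equation}

\emph{Step 3: typical tuples.}
A union bound over \eqref{eq:q} would give only $O_l(1/M)$, so we argue more carefully.
For $v\in E$, define $p_E(v,a)$ and $q_E(v)$ like $p(v,a)$ and $q(v)$, with the same $G$ but with $D$ drawn from the link of $E$.
Let $\eta=1/(20\cdot l!)$.
We claim that all but an $O_l(M^{-2})$ measure of the tuples $E$ satisfy:
\begin{enumerate}
\item[(i)] $\Pr[D\in\cD\mid E]\ge1/2$;
\item[(ii)] $\Pr[D\in\cD\text{ and }G_D\text{ does not explain }E\mid E]\le\eta$;
\item[(iii)] $\sum q(u)q(v)\le\eta^2$, where the sum is over ordered pairs of distinct $u,v\in E$;
\item[(iv)] $\sum_{v\in E}|q_E(v)-q(v)|\le\eta$, and $|p_E(v,a)-p(v,a)|\le\eta$ for all $v\in E$ and all $a$.
\end{enumerate}
For (i) use Lemma~\ref{lem:mix}(b), and for (ii) use \eqref{eq:GDgood}.
By \eqref{eq:q} and Lemma~\ref{lem:mix}(c), the sum in (iii) has expectation at most $(mb)^2\,O_l(K^{-2})$.
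For (iv), Lemma~\ref{lem:mix}(b) in the link of $v$ gives
\[
\E\Bigl(\sum_{v\in E}|q_E(v)-q(v)|\Bigr)^2\le(mb\lambda)^2,\qquad
\E\sum_{v\in E}\sum_a(p_E(v,a)-p(v,a))^2\le mb\lambda^2.
\]
All these quantities are $O_l(M^{-2})$, so Markov's inequality proves the claim.

\emph{Step 4: $G$ explains every tuple satisfying (i)--(iv).}
Let $v_0\in E$ maximize $q$, and let $Q=\sum_{v\in E\setminus\{v_0\}}q(v)$.
For every $u\in E$ we have $\sum_{v\ne u}q(v)\ge Q$, so the sum in (iii) is at least $Q^2$.
Hence $Q\le\eta$, and by (iv)
\begin{equation}\label{eq:others}
\sum_{v\in E\setminus\{v_0\}}q_E(v)\le2\eta.
\end{equation}
By (i) and (ii), with conditional probability at least $2/5$ we have $D\in\cD$ and $G_D$ explains $E$.
In that event $G_D(v_0)$ is one of the at most $l!$ orderings of $L_E|_{\{v_0\}}$.
So some $a$ has $p_E(v_0,a)\ge8\eta$.
By (iv) and the choice of $G(v_0)$,
\[
p_E(v_0,G(v_0))\ge p(v_0,G(v_0))-\eta\ge p(v_0,a)-\eta\ge6\eta.
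\]
Subtracting the probabilities in \eqref{eq:others} and (ii) leaves at least $3\eta>0$.
Thus for some $D$, the map $G_D$ equals $G$ at every vertex of $E$ and explains $E$.
So $G$ explains $E$.

By \eqref{eq:reduce}, $\dist(L)=O_l(M^{-2}+\eps)=O_l(M^{-2})$.
\end{proof}

\section{On the Optimality of the Main Theorem}\label{sec:optimal}

\subsection{The Differing Assumption}

We first justify the remark from the introduction.

\begin{lemma}\label{lem:vacuous}
If $l\ge3$ and $d\ge3k$, then no agreeing Boolean $l$-assignment is $2$-differing.
\end{lemma}

\begin{proof}
At each vertex of a top face, two of $G^1,G^2,G^3$ take the same value.
So some pair coincides on at least $k$ vertices of this face.
On a $k$-dimensional face containing $k$ such vertices, the pair differs at most once.
\end{proof}

\subsection{The Exponent and the Size of the Faces}

In the following theorem a \emph{tester} is any randomized, possibly adaptive, algorithm that accepts every agreeing assignment with probability $1$.

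\begin{theorem}\label{thm:lower}
Let $l\ge2$ and $n=k+1\ge2$, and let $X$ be any $d$-dimensional complex.
Let $p=n/s$ for an integer $s$ with $2\max\{n,l+1\}\le s\le d+1$.
There is a random Boolean $l$-assignment $L$ with $\E\dist(L)\ge8^{-l-2}p^2$ such that:
\begin{enumerate}
\item Every tester that reads at most $Q$ lists rejects $L$ with probability at most $(Qp)^{l+1}$.
\item If $k<l$, then no tester that reads two lists ever rejects $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give each vertex, independently, each of the types $1,\dots,l+1$ with probability $1/s$, and no type otherwise.
Let $H^i$ be the indicator function of type $i$.
If $\sigma$ misses some type $j$, put $L_\sigma=\{H^i|_\sigma:i\ne j\}$.
This deletes one zero function from $\{H^i|_\sigma\}_{i\le l+1}$, so it does not depend on the choice of $j$.
If $\sigma$ contains all types, put $L_\sigma=\{H^i|_\sigma:i\le l\}$.
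All lists are presented in lexicographic order.

Suppose that the faces read by the tester together miss a type $j$.
Then the answers are those of the agreeing assignment defined by $\{H^i\}_{i\ne j}$, and the tester accepts.
The tester sees at most $Qn$ vertices, and the type of each new vertex is independent of the past.
So it sees all types with probability at most $(Qn/s)^{l+1}$.

If $k<l$, then every face misses a type, and any two lists agree on the intersection of their faces.
Two such lists extend to an agreeing assignment, which proves the second claim.

It remains to bound the distance.
A face $P$ of size $s$ contains exactly one vertex $a_i$ of each type $i$ with probability
\[
s(s-1)\cdots(s-l)\,s^{-l-1}\Bigl(1-\frac{l+1}{s}\Bigr)^{s-l-1}\ge8^{-l-1}.
\]
Suppose that this happens, and let $G$ be any $l$ global functions.
There are $i\ne j$ with $G[\{a_i,a_j\}]\ne\{10,01,00,\dots,00\}$.
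Otherwise each $a_i$ would get the value $1$ from exactly one of the $l$ functions, and these $l+1$ functions would be different.

Fix a third index $h$.
Every $n$-face $\sigma\subseteq P$ that contains $a_i$ and $a_j$ but not $a_h$ has $L_\sigma\ne G[\sigma]$.
The fraction of such faces in $P$ is $\frac{n(n-1)(s-n)}{s(s-1)(s-2)}\ge p^2/4$.
Averaging over $P$ and over the types gives the bound.
\end{proof}

Suppose that a tester reading $Q$ lists guarantees $\dist(L)\le C\eps^\alpha+\zeta$ for all $L$, where $\alpha\le1$ and $\eps$ is its rejection probability.
By Jensen's inequality, $8^{-l-2}p^2\le C(Qp)^{\alpha(l+1)}+\zeta$.
If $C$ and $Q$ stay bounded while $\zeta\to0$ and $d/k\to\infty$, then $p$ can be taken arbitrarily small, which forces $\alpha\le2/(l+1)$.

\subsection{Coboundary Expansion of Links Does Not Suffice}

Covers are a known obstruction to agreement~\cite{BM24,DD24a}.
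We observe that a cover of half of the complex is already an obstruction, and that it is compatible with the expansion of all links.

\begin{lemma}
For all $k\ge2$, $d\ge k$ and $\lambda_0>0$ there is a weighted $d$-dimensional $\lambda_0$-local spectral expander with the following properties.
All of its links of dimension at least $2$, including the complex itself, have $h^1\ge1/3$ over every group.
It carries a Boolean $2$-assignment with $\eps=0$, $\nu\le2^{-k-1}$ and $\dist(L)\ge1/20$.
\end{lemma}

\begin{proof}
Assume $\lambda_0\le1/3$ and take any $s\ge2(d+1)$.
Let $Y$ be a $\lambda_0$-local spectral expander with top faces of size $s$ and a connected double cover $\tilde Y$.
Ramanujan complexes with $H^1(Y;\mathbb F_2)\ne0$ over large fields provide such $Y$~\cite{KKL16}.
By the trickling down theorem~\cite{Opp18}, the graph of $\tilde Y$ has second eigenvalue at most $\lambda_0/(1-\lambda_0)\le1/2$.
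Add the same $s$ new vertices to every top face of $Y$, and let $X$ be the $d$-skeleton of the result, with the induced weights.

Each link of $X$ is a skeleton of the join of a link $Y'$ of $Y$, with top faces of size $s_1$, and a simplex on $s_2$ new vertices, where $s/2\le s_1,s_2\le s$.
Its nontrivial eigenvalues are $-1/(s_1+s_2-1)$ and those of $Y'$ multiplied by $(s_1-1)/(s_1+s_2-1)$.
So $X$ is a $\lambda_0$-local spectral expander.

Given a cochain $f$ on the link, choose a uniform new vertex $a$, and put $g(u)=f(u,a)$ and $g(a)=1$.
An edge $(u,v)$ has $f(u,v)\ne g(u)g(v)^{-1}$ only if $\{u,v,a\}$ is a violated triangle.
This has probability at most $\frac{s_1+s_2}{s_2}\eps(f)\le3\eps(f)$.

Label the two preimages of each vertex of $Y$ by $0$ and $1$.
The two lifts of $\sigma\cap Y$ then define two functions on $\sigma\cap Y$.
Extend both by zero to get $L_\sigma$.
These lists commute with restriction, so $\eps=0$.
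They have a repeated entry only if $\sigma$ misses $Y$, so $\nu\le2^{-k-1}$.

Let $G$ attain $\dist(L)$.
A random edge of $X$ lies in $Y$ with probability at least $1/5$.
So $G^1$ fails to describe a lift on at most a $5\dist(L)$ measure of the edges of $Y$.
This is the measure of the edges of $\tilde Y$ cut by the set $\{(v,G^1(v))\}$.
That set has measure $1/2$, so by expansion it cuts at least $1/4$ of the edges.
\end{proof}

\appendix

\section{On the Testability of Small Cochains}\label{app:small}

The argument follows the local minimality method of~\cite{KKL16}; see~\cite{KM21} for general groups.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\lambda=80^{-2}$ and $w=\dist(f,B^1)\le80^{-3}$, and let $(v,u,x)$ be a random triangle of $\FX K$.
Replacing $f(v,u)$ by $g(v)^{-1}f(v,u)g(u)$ for an optimal $g$ does not change the violated triangles.
So we may assume that the set $S$ of edges with $f\ne1$ has measure $w$.
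For each $v$, the identity is then a most likely value of $f(v,u)$, since otherwise changing $g(v)$ would lower the distance.

Let $s_v=\Pr[vu\in S\mid v]$, and call $v$ \emph{heavy} if $s_v>1/80$ and \emph{light} otherwise.
The heavy vertices have measure at most $80w$.
By Lemma~\ref{lem:mix}(c), used in the link of $v$ and in $X$,
\begin{align*}
\rho:={}&\Pr[v\text{ is light},\ vu\in S,\ vx\in S]+\Pr[v\text{ and }u\text{ are heavy}]\\
\le{}&(1/80+\lambda)w+(80w)^2+80\lambda w\ \le\ w/20.
\end{align*}

Let $w_1=\Pr[vu\in S,\ v\text{ and }u\text{ are light}]$.
A triangle with exactly one edge in $S$ is violated, so $w_1\le\eps(f)+2\rho$.

Let $w_2=\Pr[vu\in S,\ v\text{ is heavy}]$.
By Lemma~\ref{lem:mix}(a) in the link of $v$,
\[
w_2\le2\Pr[v\text{ is heavy},\ f(v,u)\ne f(v,x)].
\]
Suppose that this event occurs and the triangle is not violated.
Then $ux\in S$, and one of $vu$ and $vx$ is in $S$, say $vu$.
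Either $u$ is heavy, or $u$ is light and lies on two edges of $S$.
Hence $w_2\le2(\eps(f)+2\rho)$.

Altogether $w\le w_1+2w_2\le5\eps(f)+10\rho\le5\eps(f)+w/2$.
\end{proof}

\section{Combinatorial Bounds on Lists}\label{app:comb}

Part (a) of Lemma~\ref{lem:helly} is Bondy's theorem~\cite{Bon72}, and part (b) is a standard halving argument.

\begin{proof}[Proof of Lemma~\ref{lem:helly}]
For (a), start from $J=\emptyset$.
As long as two distinct entries coincide on $J$, add a coordinate that separates them.
Each step raises $N(L|_J)$, so there are at most $l-1$ steps.

For (b), let $S$ be the set of strings whose multiplicities in the two lists differ, so $1\le|S|\le2l$.
While $|S|>1$, choose a coordinate that is not constant on $S$, and keep only the strings that take the least frequent of the values occurring there.
After at most $\log_2(2l)\le l$ steps a single string remains.
Its restriction to the chosen coordinates has different multiplicities in the two restricted lists.

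We prove (c) by induction on $|I|$, and may assume $|I|\ge l+2$.
By induction and (b), each proper subset $J\subsetneq I$ carries a unique list $L_J$ as in the statement, and these lists are compatible under restriction.
Write $N(J)=N(L_J)$.
Among the proper subsets that maximize $N$, let $J_0$ be minimal under inclusion.
In $L_{J_0}$ no coordinate is a function of the others.
So adding the coordinates of $J_0$ one at a time, in any order, raises $N$ at each step.
Therefore
\begin{equation}\label{eq:chain}
N(J)\ge|J|+1\quad\text{for all }J\subseteq J_0,
\end{equation}
and in particular $|J_0|\le l-1$.

For $j\notin J_0$ the set $J_0\cup\{j\}$ is proper, so $N(J_0\cup\{j\})=N(J_0)$.
Thus in $L_{J_0\cup\{j\}}$ the coordinate $j$ is a function of the coordinates in $J_0$.
Use these functions to extend $L_{J_0}$ to a list $L$ on $I$.
Then $L|_{I\setminus\{j\}}=L_{I\setminus\{j\}}$ for all $j\notin J_0$.

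It remains to show that $L|_{I\setminus\{i\}}=L_{I\setminus\{i\}}$ for $i\in J_0$.
If not, some string $y$ occurs more often in $L_{I\setminus\{i\}}$ than in $L|_{I\setminus\{i\}}$.
For each $j\notin J_0$, these two lists have the same restriction to $I\setminus\{i,j\}$.
So $L|_{I\setminus\{i\}}$ contains a string that differs from $y$ exactly at $j$.
This gives $|I|-|J_0|$ distinct strings of $L|_{I\setminus\{i\}}$ with the same restriction to $J_0\setminus\{i\}$.
By \eqref{eq:chain},
\[
N(L|_{I\setminus\{i\}})\ \ge\ N(J_0\setminus\{i\})+|I|-|J_0|-1\ \ge\ |I|-1\ >\ l,
\]
which is impossible for a list of length $l$.
\end{proof}

\end{document}
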